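# CKM benchmarks for electron EDM experiments from chiral symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for the electron EDM in atoms and molecules measure a combination of $d_e$ and the semileptonic coupling $C_{SP}$. We improve the Standard Model prediction for both. We show that the CKM-induced $d_e$ is finite and free of unknown constants at leading order in chiral perturbation theory. It is of zeroth order in the light quark masses and equals $-3.6\times10^{-40}\,e\,$cm, with sizeable higher-order corrections. For $C_{SP}$ we derive the static two-nucleon operator that enters at next-to-leading order, and find that its longest-range part cancels. We also determine the sign of $C_{SP}$ from isospin ratios in hyperon decays, using factorization only for the $\Delta I=3/2$ amplitude. The resulting benchmark for ThO is $d_e^{\rm equiv}\simeq+0.9\times10^{-35}\,e\,$cm.

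## I. Introduction

Molecules with an unpaired electron now constrain the electron electric dipole moment (EDM) to $|d_e|<4.1\times10^{-30}\,e\,$cm [1]. The reach of such experiments for new physics is ultimately limited by the signal that the Cabibbo-Kobayashi-Maskawa (CKM) phase produces. For a spinless nucleus, that signal comes from two operators,

$$
\mathcal L_{CP}=-\frac i2 d_e\,\bar e\sigma^{\mu\nu}F_{\mu\nu}\gamma_5e+\frac{G_F}{\sqrt2}C_{SP}\,\bar ei\gamma_5e\,\bar NN .
\tag{1}
$$

We use the sign conventions of Ref. [3], with $P_L=(1-\gamma_5)/2$ and a positive unit of charge $e$. A given molecule measures

$$
d_e^{\rm equiv}=d_e+rC_{SP},\qquad r_{\rm ThO}\simeq1.5\times10^{-20}\,e\,{\rm cm}.
\tag{2}
$$

The second term dominates in the Standard Model. The first is the part that cannot be removed by comparing different species.

Pospelov and Ritz [2] estimated $d_e^{\rm equiv}\sim10^{-38}\,e\,$cm and $d_e\sim10^{-44}\,e\,$cm. Both numbers have since been superseded [3–5], but three gaps remain. The best value of $d_e$ comes from a hadronic model. The calculation of $C_{SP}$ treats the nucleus as a collection of free nucleons. The sign of $C_{SP}$ has been left open.

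In this paper we address all three. For the electron EDM we obtain the leading term of the chiral expansion,

$$
d_e=\frac{e\,\alpha}{16\pi^5}\,G_F^2m_W^2\,m_e\,Y_t\,{\rm Im}(V_{ts}^*V_{td})\;\kappa\;\mathcal I\!\left(\frac{m_\pi^2}{m_K^2}\right)=-3.6\times10^{-40}\,e\,{\rm cm}.
\tag{3}
$$

Here $Y_t$ is the top-quark loop function, $\kappa$ is fixed by $K_S\to\pi^+\pi^-$, and $\mathcal I$ is given in Eq. (19). For the semileptonic coupling we derive the two-nucleon operator, Eq. (29), and determine the overall sign. This leads to

$$
C_{SP}({}^{232}{\rm Th})\simeq+5.8\times10^{-16},\qquad d_e^{\rm equiv}({\rm ThO})\simeq+0.9\times10^{-35}\,e\,{\rm cm}.
\tag{4}
$$

We do not reduce the 30% uncertainty in the single-nucleon coupling [3], which carries over to Eq. (4).

Section II reviews earlier work and sets up the weak interactions. Section III derives Eq. (3), Section IV derives Eq. (4), and Section V concludes.

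## II. Overview of CKM contributions to paramagnetic EDMs

### A. Earlier results

At the quark level $d_e$ vanishes through three loops [6], and the four-loop term is suppressed by $m_s^2m_c^2$ [2]. Yamaguchi and Yamanaka [5] pointed out that long-distance effects avoid this suppression when an $s\to d\,e^+e^-$ vertex is combined with a nonleptonic weak transition. Using vector mesons and factorization, they found $d_e=5.8\times10^{-40}\,e\,$cm with a quoted error of 70%. They omitted pseudoscalar mesons, expecting a suppression by $m_e^2$. We will see that the pseudoscalar contribution is linear in $m_e$ and dominates in the chiral limit.

Ema, Gao and Pospelov [3] showed that the same two weak interactions generate $C_{SP}$ through $K_S$ exchange. Including a next-to-leading order (NLO) loop with a hyperon pole, they obtained $C_{SP}\simeq6.9\times10^{-16}$. They chose the sign by assuming factorization of the strong penguin. D'Ambrosio and Di Luzio [4] recently found that two-photon effects change this result by only a few percent, and they list the sign among the open problems. Two-nucleon effects have been studied for the signal induced by nucleon EDMs [7], but to our knowledge not for the CKM signal.

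### B. Weak interactions at low energy

We take $V_{ud}V_{us}^*$ real and positive. The top loop generates [8]

$$
\mathcal L=\frac{2G_F^2m_W^2}{\pi^2}\,Y_t\,V_{ts}^*V_{td}\,(\bar s_L\gamma^\mu d_L)(\bar e_L\gamma_\mu e_L)+{\rm h.c.},\qquad Y_t=0.931 .
$$

The $CP$-odd part that contains the axial electron current acts on QCD as an external left-handed field,

$$
\mathcal L=\ell_\mu\,\bar q_L\gamma^\mu\lambda_7q_L,\qquad \ell_\mu=-2\mathcal P\,\bar e\gamma_\mu\gamma_5e,\qquad
\mathcal P=\frac{G_F^2m_W^2}{2\pi^2}Y_t\,{\rm Im}(V_{ts}^*V_{td}).
\tag{5}
$$

With ${\rm Im}(V_{ts}^*V_{td})=1.42\times10^{-4}$, we have $\mathcal P=5.9\times10^{-12}\,{\rm GeV}^{-2}$. The electron equation of motion gives

$$
\partial\cdot\ell=-4m_e\mathcal P\,\bar ei\gamma_5e .
\tag{6}
$$

As in Ref. [3], we combine Eq. (5) with the $CP$-even $\Delta S=1$ Hamiltonian $H_w$. Terms that take their phase from $H_w$ lack the top-quark enhancement. They are suppressed by $m_c^2/m_t^2$ or by two extra photon exchanges [4], and we drop them.

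Let $U=e^{i\phi/f}$ with $\phi=\lambda^a\phi^a$ and $f\simeq92$ MeV. Define $L_\mu=i(D_\mu U)U^\dagger$, where $D_\mu U=\partial_\mu U-i\ell_\mu\lambda_7U$ plus the usual photon coupling. The lowest-order meson Lagrangian is [9]

$$
\mathcal L=\frac{f^2}{4}{\rm Tr}\big[L_\mu L^\mu+\chi(U+U^\dagger)\big]+f^4G_8{\rm Tr}(\lambda_6L_\mu L^\mu)+f^4G_{27}\big(L_{\mu23}L^\mu_{11}+\tfrac23L_{\mu21}L^\mu_{13}+{\rm h.c.}\big),
\tag{7}
$$

where $\chi$ is proportional to the quark mass matrix. The couplings are $G_{8,27}=-(G_F/\sqrt2)V_{ud}V_{us}\,g_{8,27}$. Large-$N_c$ matching gives $g_{8,27}>0$, and $K\to\pi\pi$ data confirm their relative sign [9]. Only one combination will appear,

$$
\kappa\equiv2f^2\big(G_8+\tfrac23G_{27}\big)=-1.58\times10^{-7}.
\tag{8}
$$

Its magnitude follows from $|A(K_S\to\pi^+\pi^-)|=|\kappa|(m_K^2-m_\pi^2)/f=3.92\times10^{-7}$ GeV [10].

## III. CKM contribution to the electron EDM

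### A. Symmetry constraints

Consider the correlator of the current in Eq. (5) with $n$ electromagnetic currents, at first order in $H_w$. Since $H_w$ conserves $CP$, this correlator is a true tensor for even $n$ and a pseudotensor for odd $n$. For $n=0$ it vanishes by Lorentz invariance. For $n=1$ it also vanishes, because no rank-two pseudotensor can be built from one momentum.

The leading contribution therefore has $n=2$, with one external photon and one photon attached to the electron line. This correlator contains no $\epsilon$ tensor. Hence the vector electron current cannot produce an EDM at this order, and the anomalous meson couplings do not enter.

Now interchange $d\leftrightarrow s$, as in the $CPS$ argument for kaon decays [11]. The electromagnetic current and $H_w$ are even, while $\bar q_L\gamma^\mu\lambda_7q_L$ is odd. It follows that

$$
d_e(m_d,m_s)=-d_e(m_s,m_d).
\tag{9}
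$$

Counterterms are polynomial in the quark masses. Any counterterm for $d_e$, or for the two-photon vertex, must then contain a factor $m_s-m_d$. Meson loops can instead give an odd function of mass *ratios*. Such a term is of order $m_q^0$, so it must be finite and it dominates in the chiral limit. We now compute it.

### B. Coupling of the electron current to charged mesons

Only $\pi^\pm$ and $K^\pm$ run in the loop. We write $U=e^{i\theta\lambda_7}e^{i\xi/f}$, where $f\theta$ is the $K_S$ field and $\xi$ contains the charged mesons. The classical Lagrangian for $\theta$ is $\frac12f^2(b^2-m_K^2\theta^2)$ with $b_\mu=\ell_\mu-\partial_\mu\theta$, so

$$
(\partial^2+m_K^2)\,\theta=\partial\cdot\ell .
\tag{10}
$$

At linear order in $\ell$ the weak terms source no other neutral meson, because $\{\lambda_6,\lambda_7\}=0$.

Collect the charged fields into $\Phi=(\xi_{21},\xi_{31})^T/\sqrt2=(\pi^-,K^-)^T$. Let $\tau_i$ act on this doublet, and let $M^2={\rm diag}(m_\pi^2,m_K^2)$. The photon couples equally to both components, so we absorb it into $\partial_\mu$. To second order in $\xi$,

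$$
e^{-i\theta\lambda_7}L_\mu e^{i\theta\lambda_7}=b_\mu\lambda_7-\frac{\partial_\mu\xi}{f}-\frac{i}{2f^2}[\xi,\partial_\mu\xi].
$$

The same rotation turns $\lambda_6$ into $\tau_1-2\theta\tau_3$, which anticommutes with $\tau_2$. Thus $b_\mu$ drops out of the weak terms. To first order in $\ell$ and $\theta$, Eq. (7) becomes

$$
\mathcal L=\big|(\partial_\mu-\tfrac i2b_\mu\tau_2)\Phi\big|^2-\Phi^\dagger e^{-i\theta\tau_2/2}M^2e^{i\theta\tau_2/2}\Phi+\kappa\,\partial_\mu\Phi^\dagger(\tau_1-2\theta\tau_3)\partial^\mu\Phi .
$$

Set $\Psi=e^{i\theta\tau_2/2}\Phi$ and $\mathcal D_\mu=\partial_\mu-\frac i2\ell_\mu\tau_2$. Completing the covariant derivative in the last term and integrating by parts, we find

$$
\mathcal L=|\mathcal D\Psi|^2-\Psi^\dagger M^2\Psi+\kappa\Big[\mathcal D_\mu\Psi^\dagger X\mathcal D^\mu\Psi+\tfrac12(\partial\cdot b)\Psi^\dagger\tau_3\Psi\Big],\qquad X=\tau_1-\theta\tau_3 .
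\tag{11}
$$

Up to total derivatives and terms proportional to $(\mathcal D^2+M^2)\Psi$,

$$
\mathcal D_\mu\Psi^\dagger X\mathcal D^\mu\Psi\to\tfrac12\Psi^\dagger\big(\{M^2,X\}+\mathcal D^2X\big)\Psi,\qquad \mathcal D^2X=-(\partial^2\theta+\partial\cdot\ell)\tau_3 .
$$

The discarded terms are removed by a local linear redefinition of $\Psi$, whose Jacobian is trivial in dimensional regularization. The $\partial\cdot\ell$ terms in Eq. (11) now cancel, leaving

$$
\mathcal L=|\mathcal D\Psi|^2-\Psi^\dagger M^2\Psi+\kappa\,\Psi^\dagger\Big[\tfrac12(m_\pi^2+m_K^2)\tau_1-\tau_3(\partial^2\theta+M^2\theta)\Big]\Psi .
\tag{12}
$$

The $\tau_1$ term is removed by a constant rotation about $\tau_2$, which leaves $\mathcal D$ unchanged. The $\ell_\mu\tau_2$ coupling is then off-diagonal and cannot appear just once in a closed loop. The entire effect of the two weak interactions is therefore a pair of mass shifts,

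$$
\delta m_{\pi^+}^2=\kappa(\partial^2+m_\pi^2)\theta,\qquad \delta m_{K^+}^2=-\kappa(\partial^2+m_K^2)\theta .
\tag{13}
$$

On the $K_S$ mass shell the kaon shift vanishes, and Eq. (13) reproduces the known finite amplitude for $K_S\to\gamma\gamma$ [12]. That amplitude gives a branching ratio of $2.0\times10^{-6}$, compared with the measured $2.63(17)\times10^{-6}$ [10].

### C. The photon loop

What remains is a Barr-Zee diagram with a scalar loop [13]. Suppose a charged scalar has a mass shift carrying Euclidean momentum $Q$. For one soft photon and one photon of momentum $Q$, the standard one-loop vertex is

$$
\delta\mathcal L=\frac{\alpha}{8\pi}\,\delta m^2\,J_m(Q^2)\,F_{\mu\nu}F^{\mu\nu},\qquad J_m(Q^2)=\int_0^1\frac{y\,dx}{m^2+yQ^2},\quad y=x(1-x).
\tag{14}
$$

At $Q=0$ this agrees with differentiating the threshold correction $-\frac14F_{\mu\nu}F^{\mu\nu}\,\frac{\alpha}{12\pi}\ln(\Lambda^2/m^2)$. Combining Eqs. (6), (10), (13) and (14) gives

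$$
\delta\mathcal L=\tfrac14c(Q^2)F_{\mu\nu}F^{\mu\nu}\,\bar ei\gamma_5e,\qquad c=-\frac{2\alpha}{\pi}\kappa\,m_e\mathcal P\,\mathcal W(Q^2),
\tag{15}
$$

$$
\mathcal W=\frac{(Q^2+m_\pi^2)J_{m_\pi}-(Q^2+m_K^2)J_{m_K}}{Q^2+m_K^2}
=\frac{(m_K^2-m_\pi^2)\,Q^2}{Q^2+m_K^2}\int_0^1\frac{y(1-y)\,dx}{(m_\pi^2+yQ^2)(m_K^2+yQ^2)} .
\tag{16}
$$

In the first form, the denominator is the neutral kaon propagator. The numerator is odd under $\pi^+\leftrightarrow K^+$, as Eq. (9) requires. The second form shows that $\mathcal W$ is positive, vanishes at $Q=0$, and falls as $\ln Q^2/Q^4$.

Equation (15) already contains the chirality flip, so we may neglect the electron mass and momentum in the outer loop. The two orderings of the virtual photon contribute equally. For an electron of charge $-e$, their sum is

$$
i\,\delta\mathcal L=-2ie\,F^{\mu\nu}\int\!\frac{d^4k}{(2\pi)^4}\,\frac{c(-k^2)\,k_\mu k^\rho}{k^4}\;\bar e\,i\gamma_5\gamma_\rho\gamma_\nu\,e .
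\tag{17}
$$

We average over directions, rotate to Euclidean space, and use $F^{\mu\nu}\gamma_\mu\gamma_\nu=-i\sigma^{\mu\nu}F_{\mu\nu}$. Comparison with Eq. (1) gives

$$
d_e=-\frac{e}{16\pi^2}\int_0^\infty\!dQ^2\,c(Q^2)=\frac{e\,\alpha}{8\pi^3}\,\kappa\,m_e\mathcal P\,\mathcal I,\qquad \mathcal I=\int_0^\infty\!dQ^2\,\mathcal W .
\tag{18}
$$

To evaluate $\mathcal I$, write $\mathcal W=(J_{m_\pi}-J_{m_K})-(m_K^2-m_\pi^2)J_{m_\pi}/(Q^2+m_K^2)$ and integrate over $Q^2$ at fixed $x$. With $z=m_\pi^2/m_K^2$,

$$
\mathcal I(z)=\ln\frac1z-(1-z)B(z),\qquad B(z)=\int_0^1dx\,\frac{y}{y-z}\ln\frac yz .
\tag{19}
$$

This completes the derivation of Eq. (3). As $z\to0$, $B\to\ln(1/z)-2$, so the logarithm cancels and $\mathcal I(0)=2$. At the physical value $z=0.0787$ we have $B=1.35$ and $\mathcal I=1.30$, so that

$$
d_e^{\rm LO}=-3.6\times10^{-40}\,e\,{\rm cm}.
\tag{20}
$$

The result does not change when $m_u$, $m_d$ and $m_s$ are scaled to zero together. The $m_s^2$ suppression of perturbation theory is therefore absent.

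Corrections are of relative order $m_K^2/m_\rho^2$, up to logarithms, and they are not small because $\mathcal W$ falls slowly. To gauge them, we insert a factor $m_\rho^2/(m_\rho^2+Q^2)$ in Eq. (18). Partial fractions give

$$
\mathcal I\to\frac{(m_\rho^2-m_\pi^2)B(m_\pi^2/m_\rho^2)-m_\rho^2(1-z)B(z)}{m_\rho^2-m_K^2}-B(m_K^2/m_\rho^2)\simeq0.48 .
$$

Thus Eq. (20) is exact as the leading chiral term, but its value at physical masses is uncertain by a factor of about three.

By Eq. (9), vector-meson exchange of the kind modeled in Ref. [5] starts at order $m_s-m_d$ and belongs to these corrections. We have not re-evaluated it. If it is as large as quoted there, it competes numerically with Eq. (20).

## IV. CKM contribution to the electron-nucleus interaction

### A. Single-nucleon terms

For a traceless flavor matrix $X$, define two operators on the baryon octet,

$$
G(X)=D\{X,\cdot\}+F[X,\cdot],\qquad h(X)=h_D\{X,\cdot\}+h_F[X,\cdot].
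$$

We use $D=0.80$ and $F=0.46$. The $S$-wave hyperon decays give [3,14]

$$
(h_D,h_F)=(0.56,-1.42)\,w_0,\qquad w_0=\sqrt2G_Fm_\pi^2f=2.96\times10^{-8}\ {\rm GeV}.
$$

This fit leaves the overall sign free, and we determine it in Section IV D.

For static baryons the chiral Hamiltonian is $h(u^\dagger\lambda_6u)+\frac12\sigma^iG(u^\dagger L_iu)$, with $u^2=U$. We expand it and add the meson terms from Eq. (7). Writing $\boldsymbol\ell$ for the components $\ell_i$,

$$
\begin{aligned}
H={}&h(\lambda_6)+\frac{i}{2f}h([\lambda_6,\phi])-\frac1{2f}\boldsymbol\sigma\!\cdot\!\nabla G(\phi)+\frac12\boldsymbol\sigma\!\cdot\!\boldsymbol\ell\,G(\lambda_7)+\frac{i}{4f}\boldsymbol\sigma\!\cdot\!\boldsymbol\ell\,G([\lambda_7,\phi])\\
&+f\phi^7\,\nabla\!\cdot\!\boldsymbol\ell-\frac i4\boldsymbol\ell\cdot{\rm Tr}\big(\nabla\phi\,[\lambda_7,\phi]\big).
\end{aligned}
\tag{21}
$$

In a spinless nucleus the induced current is radial, and hence a gradient. The energy shift can then be written as $\delta E=\int d^3x\,\Omega\,\nabla\cdot\boldsymbol\ell$ for some density $\Omega$. By Eq. (6),

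$$
C_{SP}=-\frac{4\sqrt2\,m_e\mathcal P}{G_FA}\int d^3x\,\Omega,\qquad \int d^3x\,\Omega=\delta E\big|_{\boldsymbol\ell=\mathbf x/3}.
\tag{22}
$$

The result of Ref. [3] takes the form

$$
\Omega_1=\sum_{N=p,n}\frac{w_N(1+\delta_N)}{m_K^2}\rho_N,\qquad (w_p,w_n)=(h_F-h_D,\;2h_F).
\tag{23}
$$

The NLO corrections $\delta_p\simeq0.3$ and $\delta_n\simeq0.4$ scale as $m_K^3/(f^2\Delta)$, where $\Delta$ is a hyperon-nucleon mass difference.

In a nucleus, the same hyperon poles produce two-nucleon terms of relative order $\rho/(f^2\Delta)\sim k_F^3/(f^2\Delta)$. When $k_F$ is counted like $m_K$, these are also NLO. Numerically $\rho/(f^2\Delta_\Lambda)\simeq0.5$, so they cannot be dismissed in advance. We now derive all such terms for static octet baryons, the approximation used for $\delta_N$.

### B. Two-nucleon operator

Let $R=\sum_Y|Y\rangle\langle Y|/\Delta_Y$, with $\Delta_\Lambda=0.177$ GeV and $\Delta_\Sigma=0.254$ GeV. For an isospinor $\eta$, let $X_\eta=\sum_{i=1,2}\eta_i^*E_{3i}$, where $E_{ij}$ are the matrix units.

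Let $O$ stand for $G$ or $h$, with couplings $(O_D,O_F)$. Acting on a nucleon $N$, the operator $O(X_\eta)$ produces a $\Lambda$ with amplitude $-(O_D+3O_F)\eta^\dagger N/\sqrt6$. It produces a $\Sigma^a$ with amplitude $(O_D-O_F)\eta^\dagger\tau^aN/\sqrt2$, where $\tau^a$ now denotes isospin. Therefore

$$
O(X_{\eta'}^\dagger)\,R\,O'(X_\eta)=(x_n-x_p)\,\eta'\eta^\dagger+x_p\,\eta^\dagger\eta',
\tag{24}
$$

$$
x_p=\frac{(O_D-O_F)(O'_D-O'_F)}{\Delta_\Sigma},\qquad x_n=\frac{(O_D+3O_F)(O'_D+3O'_F)}{6\Delta_\Lambda}+\frac{x_p}{2}.
$$

We denote ${\rm diag}(x_p,x_n)$ by $\hat q$ for the pair $(G,G)$ and by $\hat t$ for the pair $(h,G)$.

The longest-range operator would be pure pion exchange, with both weak interactions acting on one nucleon. By Eq. (21), the parity-allowed vertex for emitting $\phi^c=\pi,\eta$ is proportional to

$$
h(\lambda_6)RG([\lambda_7,\lambda^c])+G(\lambda_7)Rh([\lambda_6,\lambda^c])+\text{reversed orderings}.
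$$

With $E=E_{23}$ and $E'=[E^\dagger,\lambda^c]$, the first two terms equal

$$
i\big[h(E)RG(E')-G(E)Rh(E')\big]=0,
\tag{25}
$$

because Eq. (24) is symmetric under $O\leftrightarrow O'$. The reversed orderings cancel in the same way. The vector and axial parts of the current thus cancel each other, for any values of the couplings, and every surviving diagram contains a kaon.

The remaining one-kaon vertices on a nucleon line, for $a=4,\dots,7$, are

$$
H_{\rm weak}=\frac{s^a}{f}\phi^a+\frac{P^a}{2f}\boldsymbol\sigma\!\cdot\!\nabla\phi^a,\qquad
H_\ell=\frac{K^a}{2f}\boldsymbol\sigma\!\cdot\!\boldsymbol\ell\,\phi^a+\frac{Q^a}{4f}\boldsymbol\ell\!\cdot\!\nabla\phi^a .
\tag{26}
$$

We have omitted a term $\boldsymbol\sigma\cdot(\boldsymbol\ell\times\nabla\phi^a)$, which drops out on summing over spins. With $x_-\equiv x_n-x_p$, the flavor factors are

$$
\begin{aligned}
s^a&=\tfrac i2h([\lambda_6,\lambda^a])&&=\big(\tfrac12w_-\tau^2,\,-\tfrac12w_-\tau^1,\,0,\,-\hat w\big),\\
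P^a&=h(\lambda_6)RG(\lambda^a)+{\rm h.c.}&&=\big(t_-\tau^1,\,t_-\tau^2,\,2\hat t,\,0\big),\\
K^a&=\tfrac i2G([\lambda_7,\lambda^a])&&=\big(\tfrac12g_-\tau^1,\,\tfrac12g_-\tau^2,\,\hat g,\,0\big),\\
Q^a&=G(\lambda_7)RG(\lambda^a)+{\rm h.c.}&&=\big(-q_-\tau^2,\,q_-\tau^1,\,0,\,2\hat q\big).
\end{aligned}
$$

Here $\hat g=\hat g_\pi+\hat g_\eta$, with $\hat g_\pi=-\frac12(D+F)\tau^3$ and $\hat g_\eta=\frac12(3F-D)$. We split $K^a=K^a_\pi+K^a_\eta$ accordingly.

Parity allows three diagrams. Two are kaon exchanges between the vertices in Eq. (26). In the third, the last term of Eq. (21) converts a kaon into $c=\pi,\eta$ in flight. Let $\mathbf r=\mathbf x_1-\mathbf x_2$ and $Y_c(r)=e^{-m_cr}/4\pi r$. Then $\delta E=\langle\sum_{i\ne j}V_{ij}\rangle$, with

$$
\begin{aligned}
4f^2V_{12}={}&-Q_1^as_2^a\;\boldsymbol\ell(\mathbf x_1)\!\cdot\!\nabla Y_K(r)+K_1^aP_2^a\;\boldsymbol\sigma_1\!\cdot\!\boldsymbol\ell(\mathbf x_1)\;\boldsymbol\sigma_2\!\cdot\!\nabla Y_K(r)\\
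&+\sum_cK_{c,1}^aP_2^a\,(\boldsymbol\sigma_1\!\cdot\!\nabla_1)(\boldsymbol\sigma_2\!\cdot\!\nabla_2)\int d^3x\;\boldsymbol\ell\cdot(Y_K\nabla Y_c-Y_c\nabla Y_K).
\end{aligned}
\tag{27}
$$

In the integral, $Y_c$ is centered on $\mathbf x_1$ and $Y_K$ on $\mathbf x_2$. The flavor sums are $Q_1^as_2^a=-2\,\hat q\circ\hat w$ and $K_{c,1}^aP_2^a=2\,\hat g_c\circ\hat t$, where

$$
\hat x\circ\hat y\equiv\hat x_1\hat y_2+\tfrac14x_-y_-(\tau_1^1\tau_2^1+\tau_1^2\tau_2^2).
$$

### C. Nuclear matrix element

We evaluate Eq. (27) in a spin-saturated, time-reversal invariant Slater determinant with proportional proton and neutron densities. In such a state $\sigma_1^i\sigma_2^j$ can be replaced by $\frac13\delta^{ij}\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. For $\boldsymbol\ell=\mathbf x/3$, the terms proportional to $\mathbf x_1+\mathbf x_2$ are odd in $\mathbf r$ and average to zero. We may therefore set $\boldsymbol\ell(\mathbf x_1)=\mathbf r/6$.

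Let $\omega_c^2(\mathbf k)=\mathbf k^2+m_c^2$. The Fourier transform of $\mathbf r\cdot\nabla Y_K$ is $-u(k)$. The transform of $\nabla_1\cdot\nabla_2$ acting on the integral in Eq. (27) is

$$
\frac23\,\mathbf k\cdot\nabla_{\mathbf p}\left.\frac{\mathbf k^2-\mathbf p^2/4}{\omega_c^2(\mathbf k-\mathbf p/2)\,\omega_K^2(\mathbf k+\mathbf p/2)}\right|_{\mathbf p=0}=\frac{v_c(k)}{6}.
$$

The two functions are

$$
u=\frac{3m_K^2+k^2}{\omega_K^4},\qquad v_c=\frac{4k^4(m_K^2-m_c^2)}{\omega_K^4\,\omega_c^4}.
\tag{28}
$$

The operator to be inserted in Eq. (22) is then

$$
V_{12}(k)=-\frac{\hat q\circ\hat w}{12f^2}\,u(k)+\frac{\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2}{36f^2}\sum_{c=\pi,\eta}\hat g_c\circ\hat t\;\big[v_c(k)-u(k)\big].
\tag{29}
$$

It contains no new couplings.

In a local Fermi gas, the exchange term carries a factor $-\frac12$ for a spin-independent operator and $-\frac32$ for $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. With $n_p=Z/A$ and $n_n=1-Z/A$, we obtain

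$$
\Omega_2=-\frac{\rho^2}{12f^2}\Big\{\frac{3\langle q\rangle\langle w\rangle}{m_K^2}-\frac{\bar u}{2}\,\mathcal X[q,w]+\frac12\sum_c(\bar v_c-\bar u)\,\mathcal X[g_c,t]\Big\},
\tag{30}
$$

$$
\langle x\rangle=n_px_p+n_nx_n,\qquad \mathcal X[x,y]=n_p^2x_py_p+n_n^2x_ny_n+n_pn_n\,x_-y_- .
$$

Bars denote averages over $k=2k_Fs$ with weight $12s^2(1-s)^2(2+s)$ on $0<s<1$, using a common Fermi momentum.

For $^{232}$Th we take a mean density $\bar\rho=\int\rho^2/\int\rho=0.12\ {\rm fm}^{-3}$, so $k_F=239$ MeV. As in the loop of Ref. [3], we set $f^2\to F_\pi F_K=0.0101\ {\rm GeV}^2$. The remaining quantities are:

| Quantity | Value |
|---|---|
| $(q_p,q_n)$ | $(0.46,\ 4.70)\ {\rm GeV}^{-1}$ |
| $(t_p,t_n)$ | $(2.65,\ -6.27)\ w_0/{\rm GeV}$ |
| $\langle w\rangle$ | $-2.51\,w_0$ |
| $\langle q\rangle\langle w\rangle,\ \mathcal X[q,w]$ | $(-7.66,\ -6.0)\ w_0/{\rm GeV}$ |
| $\mathcal X[g_\pi,t],\ \mathcal X[g_\eta,t]$ | $(-4.4,\ -0.57)\ w_0/{\rm GeV}$ |
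| $m_K^2(\bar u,\bar v_\pi,\bar v_\eta)$ | $(2.10,\ 1.13,\ -0.02)$ |

These give $\Omega_2=1.16\,(w_0/{\rm GeV})\,\rho^2/(f^2m_K^2)$. Relative to the leading term $\langle w\rangle\rho/m_K^2$, the correction is $-0.04$, far below the scaling estimate. From Eqs. (22), (23) and (30),

$$
C_{SP}({}^{232}{\rm Th})=4.4\times10^{-16}\,(1+0.37-0.04)\simeq5.8\times10^{-16}.
\tag{31}
$$

Most of the difference from Ref. [3] comes from the numerical inputs to the prefactor, quoted there as $5\times10^{-16}$.

Equation (30) omits short-range correlations, baryon recoil, decuplet states, and terms without a hyperon pole. These may be as large as the term we have computed. For example, a kaon-nucleon sigma term $\sigma_{KN}\sim0.3$ GeV changes the kaon propagator by $\sigma_{KN}\bar\rho/(F_K^2m_K^2)\sim0.1$. We therefore estimate a residual nuclear uncertainty of 10%, which is below the single-nucleon uncertainty.

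### D. Sign of the weak baryon couplings

The sign of $C_{SP}$ is opposite to that of $h_F$. It can be extracted from the interference of $h_{D,F}$ with the $\Delta I=3/2$ amplitude, which receives no strong-penguin contribution. Factorization of this amplitude in hyperon decays goes back to Shifman, Vainshtein and Zakharov [15].

The decays $\Lambda\to N\pi$ and $\Xi\to\Lambda\pi$ are well suited to this purpose. A $\Delta I=3/2$ operator cannot connect isospin $0$ to isospin $1/2$, so the soft-pion contribution to its $S$-wave amplitude vanishes. At leading order in $1/N_c$, what remains is the factorized matrix element of

$$
H=\frac{4G_F}{\sqrt2}V_{ud}V_{us}\big[a_1(\bar d_L\gamma^\mu u_L)(\bar u_L\gamma_\mu s_L)+a_2(\bar u_L\gamma^\mu u_L)(\bar d_L\gamma_\mu s_L)\big],\qquad a_1+a_2>0 .
$$

From Eq. (7), the pion current is $\bar q_L\gamma_\mu Xq_L=-\frac f2{\rm Tr}(X\partial_\mu\phi)$. The baryon current is $\frac12\bar B\gamma_\mu[X,B]$. Its divergence supplies a factor $-i\Delta$, where $\Delta$ is now the mass released in the baryon transition.

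Adding the second term of Eq. (21), we find the $S$-wave amplitudes, up to a common normalization and phases,

$$
S(\pi^-)\propto h_Y+Ca_1\Delta,\qquad \sqrt2\,S(\pi^0)\propto h_Y-Ca_2\Delta .
$$

Here $C=\sqrt2G_FV_{ud}V_{us}f^2=1.04\,w_0/{\rm GeV}$, $h_\Lambda=h_F+h_D/3$ and $h_\Xi=h_F-h_D/3$. Any further $\Delta I=1/2$ term shifts both amplitudes equally. To first order in the $\Delta I=3/2$ amplitude,

$$
\mathcal R_Y\equiv\frac{|S(\pi^-)|}{\sqrt2\,|S(\pi^0)|}=1+\frac{C(a_1+a_2)\Delta}{h_Y}.
\tag{32}
$$

We calibrate the magnitude of $a_1+a_2$ on kaon decay. Setting $|A(K^+\to\pi^+\pi^0)|=(G_F/\sqrt2)V_{ud}V_{us}f(m_K^2-m_\pi^2)(a_1+a_2)$ equal to the measured $1.8\times10^{-8}$ GeV gives $a_1+a_2=0.48$.

The experimental ratios follow from $\Gamma_S=|S|^2p\,(E'+m')/4\pi m_Y$, where $p$, $E'$ and $m'$ refer to the final baryon. The $S$-wave fraction of each rate is $\frac12(1+\sqrt{1-\alpha_Y^2})$, with $\alpha_Y$ the decay asymmetry. The inputs [10] are:

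- For $\Lambda\to p\pi^-$ and $n\pi^0$: branching ratios of $64.1(5)\%$ and $35.9(5)\%$, with $\alpha_Y\simeq0.75$ and $0.69$.
- For $\Xi^-$ and $\Xi^0$: lifetimes of $1.639(15)$ and $2.90(9)$ in units of $10^{-10}$ s, with $\alpha_Y\simeq-0.39$ and $-0.35$.

| | $h_F<0$ | $h_F>0$ | Data |
|---|---|---|---|
| $\mathcal R_\Lambda$ | 0.93 | 1.07 | 0.94(1) |
| $\mathcal R_\Xi$ | 0.94 | 1.06 | 0.93(2) |

Both channels select $h_F<0$, and both reproduce the predicted size of the deviation from unity. Isospin breaking through $\pi^0$–$\eta$ mixing, $\Lambda$–$\Sigma^0$ mixing and electromagnetism is expected at the level of $0.02$. This is much less than the separation between the two solutions. We conclude that

$$
C_{SP}>0,\qquad d_e^{\rm equiv}>0 .
\tag{33}
$$

This determination is not a theorem of QCD. It assumes that nonfactorizable corrections do not reverse the sign of the $\Delta I=3/2$ amplitude. It makes no assumption about the origin of the $\Delta I=1/2$ rule, and it confirms the choice made in Ref. [3].

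## V. Concluding Remarks

We have computed both terms in the CKM background to electron EDM searches within the chiral expansion.

For $d_e$, the $d\leftrightarrow s$ interchange forbids a counterterm at leading order. The electron EDM of the Standard Model therefore has a model-independent chiral limit, Eq. (3), fixed by the top loop and the $K_S\to\pi^+\pi^-$ rate. It exceeds the short-distance estimate of Ref. [2] by more than four orders of magnitude. A precise value at physical quark masses will require the $O(m_s)$ terms.

For $C_{SP}$, we have added the static two-nucleon terms to the NLO calculation. Pure pion exchange cancels, and the remainder lowers the coupling by about 4% of its leading value in a Fermi gas. Together with the sign obtained from hyperon decays, this gives $d_e^{\rm equiv}\simeq+0.9\times10^{-35}\,e\,$cm for ThO. The main remaining uncertainty is $SU(3)$ breaking in the single-nucleon matrix element, which lattice QCD could address.
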